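\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand\A{{\mathcal A}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Kos{\mathrm{Kos}}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title[Torsion of semi-adequate links via a Koszul complex]
{Torsion in Khovanov homology of semi-adequate links via a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
ABSTRACT. We give a short proof of the Przytycki--Sazdanovi\'c formula for torsion in the third extreme
grading of Khovanov homology of a semi-adequate link. The relevant part of the chromatic complex of a graph is
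the Koszul complex of its incidence matrix, divided by the cellular chain complex of the graph. The formula is
read off from the resulting exact sequence. The same sequence gives the free part of the chromatic group and
the formula for disconnected diagrams.
\end{quotation}

\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh} has the Jones polynomial as its Euler characteristic, but it also has torsion,
which the Euler characteristic does not see. A conjecture of A.~Shumakovitch predicts $\Z_2$-torsion for every
link that cannot be built from unknots and Hopf links by connected and disjoint sums. For semi-adequate links,
such torsion was found near the extreme gradings in \cite{AP,PPS}.

J.~H.~Przytycki and R.~Sazdanovi\'c \cite{PS} determined the torsion in the third extreme grading. Let $D$ be a
connected $+$-adequate diagram with $n$ crossings, let $G'$ be the simple graph underlying its $s_+$ state
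graph, and let $p_1$ denote the cyclomatic number. Their theorem states that
\begin{equation}\label{main}
\tor H_{n-4,\,n+2|D_{s_+}|-8}(D)\cong
\begin{cases}
\Z_2^{p_1(G')}, & \text{if $G'$ is bipartite;}\\
\Z_2^{p_1(G')-1}, & \text{otherwise.}
\end{cases}
\end{equation}
It rests on their computation of chromatic homology in degree $v-2$ for a graph with $v$ vertices
\cite[Theorem 3.2]{PS}. Z.~Cheng \cite{Ch} has recently used these results to prove Shumakovitch's conjecture
for semi-adequate knots.

The argument of \cite{PS} starts from the chromatic homology of trees and the theorem that chromatic homology
lies on two diagonals. It passes to homology relative to a spanning tree and sorts the relations by parities of
distances in the tree. Disconnected graphs require an induction with the K\"unneth formula, and links are
reached through an auxiliary graph cohomology with one comultiplication. The graph computation also follows
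from the work of A.~Lowrance and R.~Sazdanovi\'c \cite{LS}, which covers all degrees by combining the knight
move theorem \cite{CCR} with Lee-type and Bockstein spectral sequences. For positive links see also \cite{KMMS}.

We prove (\ref{main}) and the graph theorem from the definitions, using only the Smith normal form, one long
exact sequence and universal coefficients. The idea is to treat vertices as commuting variables and to postpone
setting their squares to zero. This turns the chromatic complex into a Koszul complex, whose homology depends
only on the Smith form of the incidence map $e\mapsto u+w$, where $u,w$ are the ends of $e$. Since
$$(u+w)(u-w)=u^2-w^2,$$
the generators we have added form the ordinary cellular chain complex of the graph. Their effect on homology is
easy to find, because $u-w=2u$ in the cokernel of the incidence map.

Several ingredients have precedents. Presentations of the chromatic complex and its dual by generators and
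relations appear in \cite{BS,BM}, in connection with configuration spaces and the K\v{r}\'{\i}\v{z}--Totaro
model. Koszul complexes were used for a different categorification of the chromatic polynomial in \cite{St},
and relaxing the relation $x^2=0$ is familiar from Lee's deformation (see \cite{CCR}). From \cite{PS} we keep the
passage to the dual complex and the observation that comultiplication identifies parallel edges.

Section \ref{background} contains the definitions and two lemmas of linear algebra. In Section \ref{graphs} we
construct the exact sequence and compute the graph homology. In Section \ref{links} we deduce (\ref{main}),
together with its version for disconnected diagrams.

\section{Background}\label{background}

\subsection{Khovanov and chromatic complexes}

Let $\A_2=\Z[x]/(x^2)$, with multiplication $m$ and comultiplication $\Delta(1)=1\otimes x+x\otimes 1$,
$\Delta(x)=x\otimes x$.

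Let $D$ be a diagram with $n$ ordered crossings. We identify a Kauffman state with its set $s$ of negatively
marked crossings, so that $s_+=\emptyset$, and write $D_s$ for its system of circles. An \emph{enhanced state}
labels each circle by $1$ or $x$. As in \cite{Vi,PS}, its bidegree is $(a,b)$, where
$$a=n-2|s|,\qquad b=a+2(\#\{\text{labels }x\}-\#\{\text{labels }1\}).$$
Khovanov homology $H_{a,b}(D)$ is the homology of the free abelian group on enhanced states with differential
$d=\sum_{e\notin s}(-1)^{\#\{f\in s\,:\,f>e\}}d_e$. Here $d_e$ adds $e$ to $s$. This either merges two circles or
splits one, and $d_e$ acts on the labels by $m$ or $\Delta$ accordingly.

The \emph{state graph} $G(D)$ has the circles of $D_{s_+}$ as vertices and the crossings as edges. The diagram is
\emph{$+$-adequate} if $G(D)$ has no loops.

For a graph $G$ with ordered edges, an enhanced state is a set $s$ of edges with a label $1$ or $x$ on each
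component of the spanning subgraph with edge set $s$. Its bidegree is $(|s|,\#\{\text{labels }x\})$. Define $d$ as
above, with $d_e$ acting by $m$ if $e$ joins two components and by the identity otherwise. This gives the
\emph{chromatic cohomology} $H^{i,j}(G)$ of \cite{HR}.

In both theories we write $\partial$ for the transpose of $d$ in the basis of enhanced states. It removes an
element of $s$, and it is computed from the rules
\begin{gather}
m^t(1)=1\otimes 1,\qquad m^t(x)=1\otimes x+x\otimes 1,\label{mt}\\
\Delta^t(1\otimes 1)=0,\qquad \Delta^t(1\otimes x)=\Delta^t(x\otimes 1)=1,\qquad \Delta^t(x\otimes x)=x.\label{dt}
\end{gather}
For a graph we obtain chain groups $C_{i,j}(G)$ and \emph{chromatic homology} $H_{i,j}(G)$.

Index either complex by $i=|s|$. The universal coefficient theorem gives
$H^i\cong (H_i/\tor H_i)\oplus\tor H_{i-1}$. Moreover $(\coker\partial_2)/H_1$ embeds in the free group $C_0$, so
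\begin{equation}\label{uct}
\tor H^2\cong\tor H_1=\tor\coker(\partial_2\colon C_2\to C_1).
\end{equation}

\subsection{The incidence map and its Koszul complex}

For a loopless graph $G$, let $E$ and $V$ be the free abelian groups on its edges and vertices. Put
$$\delta\colon E\to V,\quad \delta e=u+w\ \text{ for an edge $e$ with ends $u,w$},\qquad
K=\ker\delta,\quad Q=\coker\delta .$$
The subgroup $K$ is a direct summand of $E$, since $E/K$ embeds in $V$. We write $\bar y$ for the class of
$y\in V$ in $Q$. The following is well known \cite{GKS,PPS}.

\begin{lemma}\label{incidence}
If $G$ is connected, then $Q$ is generated by the class of any vertex. If $G$ is also bipartite, then $Q\cong\Z$
and $\rank K=p_1(G)$. If it is connected and not bipartite, then $Q\cong\Z_2$ and $\rank K=p_1(G)-1$.
\end{lemma}

\begin{proof}
Adjacent vertices have opposite classes, so any $\bar u$ generates $Q$. A proper coloring by $\pm1$ maps $Q$ onto
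$\Z$. An odd cycle forces $2\bar u=0$, while the sum of coefficients maps $Q$ onto $\Z_2$. Finally,
$\rank K=\rank E-\rank V+\rank Q$.
\end{proof}

Any homomorphism $\delta\colon E\to V$ of finitely generated free abelian groups has a \emph{Koszul complex} of
weight two (see, for example, \cite{Ko}). It lies in degrees $2,1,0$:
$$\Kos\colon\quad \Lambda^2E\longrightarrow E\otimes V\longrightarrow S^2V,\qquad
e\wedge f\mapsto e\otimes\delta f-f\otimes\delta e,\qquad e\otimes y\mapsto(\delta e)\,y .$$
Here $S^2$ is the degree two part of the symmetric algebra.

\begin{lemma}\label{koszul}
If $\delta$ has kernel $K$, cokernel $Q$ and nonzero invariant factors $d_1\mid\dots\mid d_r$, then
$$H_2(\Kos)=\Lambda^2K,\qquad H_1(\Kos)\cong(K\otimes Q)\oplus\bigoplus_{1\le i<j\le r}\Z/d_i,\qquad
H_0(\Kos)=S^2Q,$$
where $k\otimes\bar y\in K\otimes Q$ is the class of the cycle $k\otimes y$.
\end{lemma}

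\begin{proof}
We have $H_0=S^2V/(\delta E\cdot V)=S^2Q$. Write $E=K\oplus A$, and choose bases $a_1,\dots,a_r$ of $A$ and
$b_1,b_2,\dots$ of $V$ with $\delta a_i=d_ib_i$. Then $\Kos$ is the direct sum of the complexes
$$\Lambda^2K\oplus(K\otimes A)\xrightarrow{\ (0,\,1\otimes\delta)\ }K\otimes V\to0
\qquad\text{and}\qquad \Lambda^2A\to A\otimes V\to S^2V .$$
The first contributes $\Lambda^2K$ and $K\otimes Q$. The second has one summand for each monomial $b_ib_j$,
$i\le j$. For $i<j\le r$ this summand is
$$\Z\xrightarrow{\ (d_j,\,-d_i)\ }\Z^2\xrightarrow{\ (d_i,\,d_j)\ }\Z ,$$
with $H_2=0$ and $H_1=\Z/d_i$. Each remaining summand is an injection of $\Z(a_i\otimes b_j)$, or of $0$, into
$\Z b_ib_j$, and has $H_2=H_1=0$.
\end{proof}

\section{The Main Lemma and chromatic homology in degree $v-2$}\label{graphs}

In this section $G$ is a simple graph with $v$ vertices, $t_3$ triangles and cyclomatic number $p_1$, and $\Kos$ is
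the Koszul complex of its incidence map. Orient the edges in any way. Let $C^{\mathrm{cell}}$ be the cellular chain
complex of $G$, in which an edge from $w$ to $u$ has boundary $u-w$, and let $H_i(G;\Z)$ be its homology.

\begin{prop}\label{sequence}
There is a short exact sequence of chain complexes
$$0\to C^{\mathrm{cell}}\xrightarrow{\ \iota\ }\Kos\to
\bigl(C_{2,v-2}(G)\to C_{1,v-2}(G)\to C_{0,v-2}(G)\bigr)\to0,$$
where $\iota(u)=u^2$ for a vertex $u$, and $\iota(e)=e\otimes(u-w)$ for an edge $e$ from $w$ to $u$.
\end{prop}

\begin{proof}
The map $\iota$ is injective, and it is a chain map because $(u+w)(u-w)=u^2-w^2$. Name the enhanced states with
$v-2$ labels $x$ as follows.
\begin{itemize}
\item If $s=\emptyset$, two distinct vertices $y,z$ are labeled $1$. Call this state $yz$.
\item If $s=\{e\}$, one component is labeled $1$. Call this state $e\otimes y$, where $y$ is any vertex of that
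component. Thus $e\otimes u=e\otimes w$ for the ends $u,w$ of $e$.
\item If $s=\{e,f\}$ with $e<f$, all $v-2$ components are labeled $x$. Call this state $e\wedge f$.
\end{itemize}
This identifies the three chain groups with those of $\Kos/\iota(C^{\mathrm{cell}})$. By (\ref{mt}) we have
$\partial(e\wedge f)=e\otimes\delta f-f\otimes\delta e$ and $\partial(e\otimes y)=(u+w)y$ for $y\ne u,w$. Also
$\partial(e\otimes u)=uw$, which is $(u+w)u$ modulo $u^2$. So the differentials agree.
\end{proof}

Let $W$ be the group of cycles in $C_{2,v-2}(G)$. By Lemma \ref{koszul}, the long exact sequence is
\begin{multline}\label{les}
0\to\Lambda^2K\to W\to H_1(G;\Z)\xrightarrow{\ \iota_1\ }H_1(\Kos)\to H_{1,v-2}(G)\\
\to H_0(G;\Z)\xrightarrow{\ \iota_0\ }S^2Q\to H_{0,v-2}(G)\to0 .
\end{multline}
Since $H_0(G;\Z)$ is free, so is $\ker\iota_0$, and therefore
\begin{equation}\label{split}
H_{1,v-2}(G)\cong\coker\iota_1\oplus\ker\iota_0 .
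\end{equation}

\begin{lemma}[Main Lemma]\label{mainlemma}
If $G$ is connected, then $H_1(\Kos)=K\otimes Q$ and the image of $\iota_1$ is $2(K\otimes Q)$. The map $\iota_1$ is
injective if $G$ is bipartite and zero otherwise.
\end{lemma}

\begin{proof}
Since $Q$ is cyclic, $d_i=1$ for $i<r$, and Lemma \ref{koszul} gives $H_1(\Kos)=K\otimes Q$. The projection
$E\otimes V\to E\otimes Q$ kills boundaries and induces on $H_1(\Kos)$ the inclusion of the direct summand
$K\otimes Q$. Hence we may compute $\iota_1$ in $E\otimes Q$. There $\bar w=-\bar u$ for an edge $e$ from $w$ to $u$,
so $\iota(e)$ becomes
$$e\otimes(\bar u-\bar w)=2\,e\otimes\bar u .$$
If $G$ is not bipartite, then $Q\cong\Z_2$ and this is zero. If $G$ is bipartite, orient every edge from its white end
to its black end. All black vertices have the same class $q$, which generates $Q\cong\Z$. The cellular boundary
differs from $\delta$ only in the signs of the white vertices. Thus $H_1(G;\Z)=K$ and $\iota_1(k)=2k\otimes q$.
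\end{proof}

We can now read off \cite[Theorem 3.2]{PS}.

\begin{theorem}\label{connected}
For a connected simple graph $G$, the chromatic groups are as follows.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 & G\text{ bipartite} & G\text{ not bipartite}\\ \hline
H_{1,v-2}(G) & \Z_2^{p_1} & \Z_2^{p_1-1}\oplus\Z\\
H_{2,v-2}(G) & \Z^{\binom{p_1}{2}} & \Z^{\binom{p_1}{2}+1-t_3}\\
H^{1,v-2}(G) & 0 & \Z\\
H^{2,v-2}(G) & \Z_2^{p_1}\oplus\Z^{\binom{p_1}{2}} & \Z_2^{p_1-1}\oplus\Z^{\binom{p_1}{2}+1-t_3}
\end{array}
$$
\end{theorem}

\begin{proof}
The Main Lemma gives $\coker\iota_1\cong K/2K$. The group $S^2Q\cong Q$ is generated by $\bar u^2$, so
$\iota_0\colon\Z\to S^2Q$ is onto. Its kernel is $0$ if $G$ is bipartite and $2\Z$ otherwise. Hence
$H_{0,v-2}(G)=0$, and the first row follows from (\ref{split}) and Lemma \ref{incidence}.

By (\ref{les}), the rank of $W$ is $\binom{p_1}{2}$ if $G$ is bipartite, and
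$\binom{p_1-1}{2}+p_1=\binom{p_1}{2}+1$ otherwise. The group $C_{3,v-2}(G)$ has one generator for each triangle,
with boundary a signed sum of the three pairs of its edges. No pair of edges lies in two triangles, so these
boundaries span a direct summand of $C_{2,v-2}(G)$ of rank $t_3$. Thus $H_{2,v-2}(G)$ is free of rank
$\rank W-t_3$, where $t_3=0$ in the bipartite case. Universal coefficients give the last two rows.
\end{proof}

The same sequence handles disconnected graphs. Let $c$ be the number of non-bipartite components of $G$, let
$G^{bi}$ be the union of the bipartite components, and put
$$\tau(G)=p_1(G^{bi})+c\,p_1(G)-\binom{c+1}{2}.$$
For connected $G$ this is $p_1$ in the bipartite case and $p_1-1$ otherwise.

\begin{cor}\label{general}
For every simple graph $G$,
$$H^{2,v-2}(G)\cong\Z_2^{\tau(G)}\oplus\Z^{\binom{p_1+1}{2}-\tau(G)-t_3}.$$
\end{cor}

\begin{proof}
Write $K=\bigoplus K_\alpha$ and $Q=\bigoplus Q_\alpha$, summing over the components $G_\alpha$. By Lemma
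\ref{incidence}, $\rank K=p_1-c$, and the nonzero invariant factors of $\delta$ are $1$, except for $c$ of them
which are $2$. So
$$H_1(\Kos)\cong\bigoplus_{\alpha,\beta}(K_\alpha\otimes Q_\beta)\ \oplus\ \Z_2^{\binom c2},$$
a group whose torsion consists of $c(p_1-c)+\binom c2$ copies of $\Z_2$. The Koszul complex of $G_\alpha$ is a
subcomplex of $\Kos$. By the Main Lemma, $\iota_1$ therefore vanishes on $H_1(G_\alpha;\Z)$ if $G_\alpha$ is not
bipartite, and otherwise maps it isomorphically onto twice the free summand $K_\alpha\otimes Q_\alpha$. Passing to
$\coker\iota_1$ thus creates $p_1(G^{bi})$ further copies of $\Z_2$, for a total of $\tau(G)$. By (\ref{split}) and
(\ref{uct}) this is the torsion of $H^{2,v-2}(G)$. Its rank is $\rank W-t_3$ as before, and (\ref{les}) gives
\[
\rank W=\binom{p_1-c}{2}+p_1-p_1(G^{bi})=\binom{p_1+1}{2}-\tau(G).\qedhere
\]
\end{proof}

\section{From graph homology to Khovanov homology}\label{links}

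By (\ref{uct}), it remains only to compare two cokernels. The treatment of parallel edges below is the computation
behind \cite[Lemma 4.4]{PS}, carried out directly on the diagram.

\begin{theorem}\label{khovanov}
Let $D$ be a $+$-adequate diagram with $n$ crossings, let $v=|D_{s_+}|$, and let $G'$ be obtained from $G(D)$ by
identifying parallel edges. Then
$$\tor H_{n-4,\,n+2v-8}(D)\cong\tor H^{2,v-2}(G')\cong\Z_2^{\tau(G')}.$$
In particular, (\ref{main}) holds when $D$ is connected. If $G(D)$ is simple, then the whole group
$H_{n-4,\,n+2v-8}(D)$ is isomorphic to $H^{2,v-2}(G')$.
\end{theorem}

\begin{proof}
Fix $b=n+2v-8$. An enhanced state in this grading has exactly $(|D_s|-v+4-|s|)/2$ circles labeled $1$. The
degree $a=n-4$ corresponds to $|s|=2$, so by (\ref{uct}) we need the cokernel of the map $\partial_2$ from states with
$|s|=2$ to states with $|s|=1$.

Since $G(D)$ has no loops, $D_{\{e\}}$ is obtained by merging the two ends of $e$, and one of its $v-1$ circles is
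labeled $1$. These enhanced states are the symbols $e\otimes y$ of Proposition \ref{sequence}, with $e$ now an edge of
$G(D)$. The states with $s=\{e,f\}$ impose two kinds of relations on them.
\begin{enumerate}
\item If $e$ and $f$ are not parallel, then both crossings merge circles, in either order. All $v-2$ circles are
labeled $x$, and by (\ref{mt}) the boundary is $\pm(e\otimes\delta f-f\otimes\delta e)$.
\item If $e$ and $f$ both join $u$ to $w$, then, in either order, the first merges $u$ with $w$ and the second splits
the result into two new circles. One of the $v$ circles is labeled $1$. By (\ref{dt}) the boundary is
$\pm(e\otimes y-f\otimes y)$, where $y=u$ if the circle labeled $1$ is new, and $y$ is that circle otherwise.
\end{enumerate}
The relations of the second kind say exactly that parallel edges are identified, so they reduce the group of
generators to $C_{1,v-2}(G')$. The relations of the first kind then become the boundaries of the generators of
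$C_{2,v-2}(G')$. Hence $\coker\partial_2$ is the same for $D$ and for $G'$, and (\ref{uct}) gives the first
isomorphism. The second is Theorem \ref{connected} for connected $D$, and Corollary \ref{general} in general.

If $G(D)$ is simple, only the first case occurs, and the two complexes agree for $|s|\le2$. Three edges form either a
forest, with $v-3$ circles and no enhanced state in our grading, or a triangle, with $v-1$ circles all labeled $x$.
Since $\Delta(x)=x\otimes x$, the complexes agree for $|s|\le3$, which proves the last statement.
\end{proof}

For disconnected graphs and diagrams, the exponent $\tau$ corrects two misprints in the arXiv version of \cite{PS}.
Corollary 3.3(3) there has the opposite sign on the binomial coefficient, and Proposition 4.8(2) has the cyclomatic
number of the whole graph as its first term. As printed, both disagree with the connected formula already for a
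triangle.

Finally we recover the existence statement of \cite{PS}.

\begin{cor}
If $D$ is $+$-adequate and $G(D)$ contains a cycle of length at least $3$, then the Khovanov homology of $D$ has
$\Z_2$-torsion.
\end{cor}

\begin{proof}
If $G'$ is bipartite, then $\tau(G')=p_1(G')>0$ and Theorem \ref{khovanov} applies. Otherwise consider, as in
\cite{AP,PPS}, the grading $b=n+2v-4$. There the map $\partial$ from states with $|s|=1$ to states with $|s|=0$ is the
incidence map of $G(D)$, by (\ref{mt}). So $\tor H_{n-2,\,n+2v-4}(D)\cong\tor Q$, which contains $\Z_2$ by Lemma
\ref{incidence}.
\end{proof}

\end{document}
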